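\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}[thm]{Assumption}
\newtheorem{bems}[thm]{Remarks}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Pb}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E^{\mathrm{GL}}}
\newcommand{\LL}{\mathcal L}
\newcommand{\FB}{F^{\mathrm{BCS}}}
\newcommand{\EG}{E^{\mathrm{GL}}}
\newcommand{\Tc}{{T_{\mathrm c}}}
\newcommand{\Dc}{D_{\mathrm c}}
\newcommand{\dd}{\,\mathrm d}
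\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{A Short Derivation of Ginzburg--Landau Theory and the BCS Critical
Temperature Shift in Weak Macroscopic External Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Deuchert, Hainzl and Maier
that obtains the Ginzburg--Landau functional and the shift of the critical
temperature from BCS theory in weak periodic fields with nonzero flux. The proof
needs neither the phase approximation nor gauge-invariant perturbation theory. It
improves the error bounds and covers all positive temperatures. The nondegeneracy
hypothesis is imposed on all of $L^2(\R^3)$, which is how the earlier proofs use it.
We show that the theorem is false if it is imposed on even functions only.
\end{abstract}

\section{Introduction and Main Results}

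\subsection{Introduction}

Gor'kov \cite{Gorkov} argued in 1959 that, near the critical temperature, the
microscopic theory of Bardeen, Cooper and Schrieffer (BCS) \cite{BCS} reduces to the
macroscopic theory of Ginzburg and Landau (GL) \cite{GL}. Frank, Hainzl, Seiringer
and Solovej proved this for periodic vector potentials \cite{FHSS12} and then
determined the shift of the critical temperature \cite{FHSS16}. Frank, Hainzl and
Langmann \cite{FHL} treated the linearized problem in a homogeneous field. The
nonlinear problem with nonzero flux was solved by Deuchert, Hainzl and Maier, first
for a homogeneous field \cite{DHM1} and then for general fields \cite{DHM2}. These
two works are the main results of Maier's thesis \cite[Chapters 2 and 3]{M}. Critical
points have recently been studied in the absence of external fields \cite{FHO}.

To our knowledge, the proof in \cite{M,DHM1,DHM2} is the only one available for
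nonzero flux. Most of its length comes from three parts: a phase approximation for
magnetic resolvent kernels, a perturbation theory for the pairing operator in a
magnetic field, and a priori bounds based on exact computations with noncommuting
magnetic momenta. The proof given here needs none of these, and it uses no lemma from
those works.

\subsection{Gauge-periodic samples}

Let $0<h\ll1$, $\Bb=h^2e_3$, $\mathbb L_h=\sqrt{2\pi}\,h^{-1}\Z^3$ and
$Q_h=[0,\sqrt{2\pi}\,h^{-1}]^3$. Given $\mu\in\R$ and real $\mathbb L_1$-periodic
potentials $A$ and $W$, put
\[
\Ab_h(x)=\tfrac12\Bb\wedge x+hA(hx),\qquad W_h(x)=h^2W(hx),\qquad
\hh=(-i\nabla+\Ab_h)^2+W_h-\mu .
\]
Let $U_\ell f(x)=e^{\frac i2\Bb\cdot(\ell\wedge x)}f(x+\ell)$. An operator on
$L^2(\R^3)\oplus L^2(\R^3)$ is \emph{gauge-periodic} if it commutes with
$U_\ell\oplus\overline{U_\ell}$ for all $\ell\in\mathbb L_h$. A function $\Psi$ is
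gauge-periodic if $e^{i\Bb\cdot(\ell\wedge X)}\Psi(X+\ell)=\Psi(X)$ for all
$\ell\in\mathbb L_h$. We write $\Tr$ for the trace per unit volume. Norms and inner
products of gauge-periodic functions are taken with the mean $\fint_{Q_h}$.

\subsection{The BCS functional}

An \emph{admissible state} is a gauge-periodic operator
\[
0\le\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix}\le1
\]
for which $\gamma$ and $(-i\nabla+\frac12\Bb\wedge x)^2\gamma$ are locally trace
class. The kernel $\alpha(x,y)$ is symmetric. We also view it as a function of
$X=(x+y)/2$ and $r=x-y$. At temperature $T=1/\beta>0$ the BCS functional is
\[
\F(\Gamma)=\Tr[\hh\gamma]+T\Tr[\Gamma\ln\Gamma]
-\fint_{Q_h}\dd X\int_{\R^3}\dd r\;V(r)|\alpha(X,r)|^2 .
\]
The normal state $\Gamma_0$ has $\alpha=0$ and $\gamma=\gamma_0=(1+e^{\beta\hh})^{-1}$.
We set $\FB(h,T)=\inf_\Gamma\F(\Gamma)-\F(\Gamma_0)$ and
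$\la r\ra=(1+|r|^2)^{1/2}$.

\begin{asmp}\label{A1}
$V$ is real and radial, $\la r\ra^2V\in L^\infty$, $W\in W^{1,\infty}$ and
$A\in W^{2,\infty}$.
\end{asmp}

\subsection{The translation-invariant problem}

Let $p=-i\nabla_r$, $\hh_0=p^2-\mu$ and $K_T(E)=E/\tanh(E/2T)$. The function $K_T$ is
at least $2T$ and increases strictly with $T$. Without fields, the critical
temperature is determined by the operator $K_T(\hh_0)-V$, see \cite{HHSS}.

\begin{asmp}\label{A2}
There is $\Tc>0$ such that the operator $K_\Tc(\hh_0)-V$ on $L^2(\R^3)$ is
nonnegative and has a one-dimensional kernel.
\end{asmp}

The kernel is spanned by a real, radial, normalized function $\alpha_*$. Since $V$
vanishes at infinity, the eigenvalue $0$ is isolated.

\subsection{The Ginzburg--Landau functional}

Let $t=V\alpha_*$, $\hat t(p)=\int e^{-ip\cdot r}t(r)\dd r$, $\beta_{\rm c}=1/\Tc$ and
\[
g_1(z)=\frac{\tanh(z/2)}{z^2}-\frac1{2z\cosh^2(z/2)},\qquad
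g_2(z)=\frac{\tanh(z/2)}{2z\cosh^2(z/2)} .
\]
With $z=\beta_{\rm c}(p^2-\mu)$, the coefficients of \cite{M} are
\begin{align*}
\Lambda_0&=\frac{\beta_{\rm c}^2}4\int\hat t^{\,2}
 \Bigl(g_1(z)+\frac23\beta_{\rm c}p^2g_2(z)\Bigr)\frac{\dd p}{(2\pi)^3},&
\Lambda_1&=\beta_{\rm c}^2\int\hat t^{\,2}g_1(z)\frac{\dd p}{(2\pi)^3},\\
\Lambda_2&=\frac{\beta_{\rm c}}2\int\frac{\hat t^{\,2}}{\cosh^2(z/2)}\frac{\dd p}{(2\pi)^3},&
\Lambda_3&=\beta_{\rm c}^2\int\hat t^{\,4}\frac{g_1(z)}{p^2-\mu}\frac{\dd p}{(2\pi)^3}.
\end{align*}
On gauge-periodic functions let $\Pi=-i\nabla+2\Ab_h$. For $D\in\R$ define
\[
\LL=\Lambda_0\Pi^2+\Lambda_1W_h-\Lambda_2Dh^2,\qquad
\E(\Psi)=h^{-4}\bigl(\la\Psi,\LL\Psi\ra+\Lambda_3\|\Psi\|_4^4\bigr),
\]
and
\[
\EG(D)=\inf_\Psi\E(\Psi),\qquad
\Dc=\frac1{\Lambda_2h^2}\inf\operatorname{spec}\bigl(\Lambda_0\Pi^2+\Lambda_1W_h\bigr).
\]
The scaling $\Psi(X)=h\psi(hX)$ shows that these two numbers do not depend on $h$.

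\subsection{Main results}

\begin{bigthm}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold and fix $D_0,\rho_0\ge0$. There are
$c,C,h_0>0$ such that for $0<h\le h_0$, $|D|\le D_0$ and $T=\Tc(1-Dh^2)$,
\begin{equation}\label{energy}
-Ch^{1/2}\le h^{-4}\FB(h,T)-\EG(D)\le Ch^2 .
\end{equation}
Suppose also that $\F(\Gamma)-\F(\Gamma_0)\le h^4(\EG(D)+\rho)$ with
$0\le\rho\le\rho_0$. Then for each $\lambda\in[1,ch^{-1/2}]$ there is a gauge-periodic
$\Psi$ with
\[
\alpha(X,r)=\alpha_*(r)\Psi(X)+\sigma(X,r),\qquad
\fint_{Q_h}\int_{\R^3}|\sigma|^2\le C\lambda h^4,\qquad
\E(\Psi)\le\EG(D)+\rho+\frac C\lambda .
\]
\end{bigthm}

\begin{bigthm}\label{T2}
Under the same assumptions there are $C,h_0>0$ such that for $0<h\le h_0$:
\begin{enumerate}[(a)]
\item If $0<T\le\Tc(1-h^2(\Dc+Ch^2))$, then $\FB(h,T)<0$.
\item If $T\ge\Tc(1-h^2(\Dc-Ch^{1/2}))$, then $\F(\Gamma)>\F(\Gamma_0)$ for all
admissible $\Gamma\ne\Gamma_0$.
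\end{enumerate}
\end{bigthm}

\begin{bems}
\begin{enumerate}[(a)]
\item These statements contain Theorems 2.1, 2.2, 3.1 and 3.2 of \cite{M}. The choice
$\lambda=h^{-1/3}$ gives the bound $Ch^{11/3}$ on $\sigma$ stated there. For general
fields, \cite{M} has the upper error $Ch$ in \eqref{energy} and the error $Ch^{1/6}$
in all lower bounds. Its version of Theorem \ref{T2}~(a) requires $T\ge T_0>0$.

\item The definition of $\Dc$ in \cite[Chapter 3]{M} omits the factor $2$ in $\Pi$,
which is a misprint. Also, as in the proof given there, $C$ depends on an upper bound
for $\rho$.

\item Assumption \ref{A2} is formulated on $L^2(\R^3)$, as in \cite[Section 1.3]{M}.
In \cite[Section 3.1.4]{M} and \cite{FHSS12} the operator is introduced on even
functions. The proofs there nevertheless use the full space: they apply the spectral
gap to $\alpha(\cdot,y)$, which need not be even about $y$. Roos \cite{Roos} drew
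attention to this distinction. Appendix \ref{app} shows that Theorem \ref{T1} is false
if Assumption \ref{A2} is made on even functions only.
\end{enumerate}
\end{bems}

\subsection{Organization of the paper and strategy of proof}

Section \ref{S2} fixes notation. Section \ref{S3} states the results on trial states
and deduces the upper bound and Theorem \ref{T2}~(a). Those results are proved in
Section \ref{S4}. Section \ref{S5} contains the a priori bounds and Section \ref{S6}
the lower bound. The appendix is not needed for the proofs.

The outline is that of \cite{FHSS12}. From that paper we take the Gibbs trial states,
the entropy inequality (which refines \cite{HLS}), the use of operator monotonicity,
the proof that $\Lambda_0>0$, and the idea that the symmetry of $\alpha$ controls its
center-of-mass gradient. The two-body operator $M_T$ and the Matsubara expansion are
used as in \cite{FHL,DHM1}. We prove everything we need from these sources. The
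simplifications are the following.
\begin{enumerate}[(i)]
\item $M_T$ is an explicit function of two commuting operators $\hh_+$ and $\hh_-$. On
product functions, $\hh_-$ is of order $h$ and $\hh_+-\hh_0$ is of order $h^2$. A scalar
Taylor expansion and Duhamel's formula therefore replace the phase approximation.
\item The spectral gap in the field follows from a compactness argument.
\item The order parameter is defined by averaging over magnetic translations, in the
spirit of \cite{BBM}. One integration by parts bounds its gradient, and H\"older's
inequality bounds its size.
\item We regularize with $(1+\lambda\Pi^2)^{-1}$ instead of a sharp cutoff. The
delicate cross term in the lower bound is then positive and absorbs the errors.
\end{enumerate}

Unless stated otherwise, $h$ is small and $\Tc/2\le T\le2\Tc$. The constants $c,C>0$
are uniform in such $h$ and $T$. For vectors, $O(\cdot)$ refers to the Hilbert space
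norm.

\section{Preliminaries}\label{S2}

\subsection{Schatten classes and two-body operators}

Put $\|B\|_q=(\Tr|B|^q)^{1/q}$, and let $\|B\|_\infty$ be the operator norm. The trace
per unit volume is cyclic and satisfies H\"older's inequality and Fatou's lemma. It
also satisfies Klein's inequality: on the range of a projection of finite trace,
$\sum_j\Tr[f_j(B)\tilde f_j(B')]\ge0$ for bounded self-adjoint $B,B'$ whenever
$\sum_jf_j(x)\tilde f_j(y)\ge0$ on the product of their spectra. These facts follow
from the usual ones by the Bloch--Floquet decomposition.

We have $K_T(\hh)\ge c(1+(-i\nabla+\Ab_h)^2)$. By the diamagnetic inequality, the
inverse of the right side has a kernel bounded by $Ce^{-|x-y|}/|x-y|$. Hence
\begin{equation}\label{dia}
\|K_T(\hh)^{-1}\|_2\le C .
\end{equation}

Let $\mathcal H$ be the Hilbert space of kernels $\alpha(X,r)$ that are gauge-periodic
in $X$, with norm $\|\alpha\|_2^2=\fint\int|\alpha|^2$. We write $g\Psi$ for the kernel
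$g(r)\Psi(X)$. On $\mathcal H$, the operators $V$, $p$, $\hh_0$ act on $r$, and $\Pi$
acts on $X$. Let $\hh_1\alpha=\hh\alpha$ and $\hh_2\alpha=\alpha\bar\hh$, which is $\hh$
acting on $x$ and on $y$. These self-adjoint operators commute. With
$\hh_\pm=(\hh_1\pm\hh_2)/2$, the addition theorem for $\tanh$ gives
\begin{equation}\label{M}
\begin{gathered}
M_T:=\frac{\hh_1+\hh_2}{\tanh(\beta\hh_1/2)+\tanh(\beta\hh_2/2)}
=K_T(\hh_+)+m(\hh_+,\hh_-)\,\hh_-^2,\\
m(E,E')=\frac{E}{\sinh\beta E}\,\frac{\cosh\beta E'-1}{E'^2}.
\end{gathered}
\end{equation}
In particular $L:=M_T^{-1}$ is bounded. On the joint spectrum of $(\hh_+,\hh_-)$ we have
$|E'|\le E+C$, so $E/\sinh\beta E\le C(1+|E'|)e^{-\beta|E'|}$. Therefore, on that set,
\begin{equation}\label{m}
0\le m(E,E')\le\frac C{1+|E'|},\qquad|m(E,E')-m(E,0)|\le CE'^2 .
\end{equation}

\subsection{Gauge-periodic Sobolev spaces}

For gauge-periodic $\Psi$ put
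\[
\|\Psi\|_{(k)}=\|(\Pi^2+h^2)^{k/2}\Psi\|_2,\qquad[\Psi]=\|\Psi\|_{(1)}+\|\Psi\|_{(2)} .
\]
Then $h\|\Psi\|_{(k)}\le\|\Psi\|_{(k+1)}$. At $h=1$ we have elliptic regularity,
Sobolev's inequality and Agmon's inequality
$\|\psi\|_\infty^2\le C\|\psi\|_{H^1}\|\psi\|_{H^2}$. By scaling they give
\begin{equation}\label{sob}
\|\Pi_j\Psi\|_{(1)}\le C\|\Psi\|_{(2)},\qquad\|\Psi\|_6\le Ch^{-1}[\Psi],\qquad
\|\Psi\|_\infty\le Ch^{-3/2}[\Psi].
\end{equation}

The translations $\tau_z\Psi(y)=e^{2i\Ab_h(y)\cdot z}\Psi(y+z)$ preserve
gauge-periodicity and all $L^q$-norms. Since $|\nabla\Ab_h|\le Ch^2$, differentiation
gives
\begin{equation}\label{tau1}
-i\nabla_z\tau_z\Psi=\tau_z\Pi\Psi+O(h^2|z|\|\Psi\|_2)=\Pi\tau_z\Psi+O(h^2|z|\|\Psi\|_2).
\end{equation}
Integrating the first identity from $0$ to $z$ proves the first of the bounds
\begin{equation}\label{tau2}
\|\tau_z\Psi-\Psi\|_2\le C\la z\ra^2\|\Psi\|_{(1)},\qquad
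\|\tau_z\Psi-\Psi-iz\cdot\Pi\Psi\|_2\le C\la z\ra^3\|\Psi\|_{(2)} .
\end{equation}
The second follows in the same way, using the first for $\Pi\Psi$.

\subsection{The function $\alpha_*$ and the coefficients}

Write $K=K_\Tc$. We have $\alpha_*=K(\hh_0)^{-1}t$, and $(1+p^2)/K(p^2-\mu)$ is bounded
together with all its derivatives. So $\la r\ra^kt\in L^2$ implies
$\la r\ra^k\alpha_*\in H^2$, which implies $\la r\ra^{k+2}t\in L^2$. By induction, both
properties hold for all $k$.

Let $\omega_n=\pi(2n+1)T$. The expansion
$\tanh(\beta E/2)=2T\sum_{n\in\Z}(E-i\omega_n)^{-1}$, summed symmetrically, and direct
differentiation give
\begin{gather*}
K_T'=\beta^2K_T^2\,g_1(\beta E),\qquad m(E,0)=\tfrac12\beta^3K_T^2\,g_2(\beta E),\\
T\partial_TK_T=\frac{\beta K_T^2}{2\cosh^2(\beta E/2)},\qquad
4T\sum_n\frac1{(\omega_n^2+E^2)^2}=\frac{\beta^2g_1(\beta E)}E .
\end{gather*}
With $\la B\ra_*=\la\alpha_*,B\alpha_*\ra$ we thus have, at $T=\Tc$,
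\begin{equation}\label{coef}
\begin{aligned}
\Lambda_1&=\la K'(\hh_0)\ra_*,&
\Lambda_0&=\tfrac14\Lambda_1+\tfrac13\la p^2m(\hh_0,0)\ra_*,\\
\Lambda_2&=\la T\partial_TK_T(\hh_0)\ra_*,\qquad&
\Lambda_3&=4T\sum_n\int\frac{\hat t^{\,4}}{(\omega_n^2+(p^2-\mu)^2)^2}\frac{\dd p}{(2\pi)^3}.
\end{aligned}
\end{equation}
Clearly $\Lambda_2,\Lambda_3>0$. The function $k\mapsto\la K((p+k)^2-\mu)-V\ra_*$ is
nonnegative and vanishes at $k=0$. Its Laplacian there,
$\la6K'(\hh_0)+4p^2K''(\hh_0)\ra_*$, is therefore nonnegative. Hence
$\Lambda_0\ge\frac16\la p^2(2m(\hh_0,0)-K''(\hh_0))\ra_*>0$, because
\[
2m(E,0)-K_T''(E)=\frac\beta{\sinh^2(\beta E/2)}\Bigl(1-\frac{\beta E}{\sinh\beta E}\Bigr)>0 .
\]

\section{Trial States and their BCS Energy}\label{S3}

\subsection{The Gibbs states $\Gamma_d$}

In this subsection $T>0$ is arbitrary, and constants are locally uniform in $T$. A
\emph{gap function} is a symmetric kernel $d\in\mathcal H$ with $\|d\|_\infty<\infty$.
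For such $d$ define
\[
H_d=\begin{pmatrix}\hh&-2d\\-2\bar d&-\bar\hh\end{pmatrix},\qquad
\Gamma_d=\frac1{1+e^{\beta H_d}}
=\begin{pmatrix}\gamma_d&\alpha_d\\ \bar\alpha_d&1-\bar\gamma_d\end{pmatrix},\qquad
\Omega(d)=2\int_0^1\re\la d,\alpha_{sd}\ra\dd s .
\]
The operator $\Gamma_d$ has this form because the antiunitary map
$(f,g)\mapsto(\bar g,-\bar f)$ anticommutes with $H_d$.

\begin{lem}[Expansion in $d$]\label{exp}
Let $B_n=(\hh_1-i\omega_n)^{-1}(\hh_2+i\omega_n)^{-1}d$ and
$\mathcal Q(d)=4T\sum_n\re\Tr[(\bar dB_n)^2]$. Then
$\|\alpha_d-\alpha_{d'}\|_2\le C\|d-d'\|_2$, $|\mathcal Q(d)|\le C\|d\|_4^4$ and
\[
\|\alpha_d-Ld\|_2\le C\|d\|_6^3,\qquad
|\Omega(d)-\la d,Ld\ra+\mathcal Q(d)|\le C\|d\|_6^6 .
\]
\end{lem}

\begin{prop}[Variational bounds]\label{var}
For every admissible $\Gamma$ and every gap function $d$,
\begin{align}
\F(\Gamma)-\F(\Gamma_0)&\ge\la\alpha,(K_T(\hh_1)-V)\alpha\ra
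 +c\bigl(\|\alpha\|_4^4+\|\gamma-\gamma_0\|_2^2\bigr),\label{va}\\
\F(\Gamma)-\F(\Gamma_0)&\ge2\re\la d,\alpha\ra-\Omega(d)-\la\alpha,V\alpha\ra
 +\frac{\la\alpha-\alpha_d,K_T(\hh_1)(\alpha-\alpha_d)\ra}{(1+C\|d\|_\infty)^2},\label{vb}\\
\FB(h,T)&\le2\re\la d,\alpha_d\ra-\Omega(d)-\la\alpha_d,V\alpha_d\ra.\label{vc}
\end{align}
\end{prop}

\subsection{The energy of product functions}

Let $\Psi,\Psi'$ be gauge-periodic with $[\Psi],[\Psi']<\infty$. Put $a=\alpha_*\Psi$,
$a'=\alpha_*\Psi'$ and
\[
N(\Psi)=\|\Psi\|_{(2)}+\|\Psi\|_6^3+\|\Psi\|_\infty[\Psi].
\]

\begin{prop}[The quadratic terms]\label{quad}
\leavevmode
\begin{enumerate}[(a)]
\item If $f=K_T$, or if $f$ is a Schwartz function, then
\begin{gather*}
\|(f(\hh_+)-f(\hh_0))a\|_2\le C_f\|\Psi\|_{(2)},\\
\|\hh_-a\|_2\le C\|\Psi\|_{(1)},\qquad
\|\min\{|\hh_-|,\hh_-^2\}a\|_2\le C\|\Psi\|_{(2)} .
\end{gather*}
\item If $T=\Tc(1-Dh^2)$ with $|D|\le D_0$, then $\|(M_T-V)a\|_2\le C\|\Psi\|_{(2)}$ and
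\[
\la a',(M_T-V)a\ra=\la\Psi',\LL\Psi\ra+O\bigl(\|\Psi'\|_{(2)}\|\Psi\|_{(2)}\bigr).
\]
\end{enumerate}
\end{prop}

\begin{prop}[The quartic term]\label{quart}
Let $d=Va=t\Psi$, and let $T$ be as in Proposition \ref{quad}~(b). Then
$\|d\|_6\le C\|\Psi\|_6$, $\|d\|_\infty\le C\|\Psi\|_\infty$ and
$\mathcal Q(d)=\Lambda_3\|\Psi\|_4^4+O(N(\Psi)^2)$.
\end{prop}

We combine these results for $d=Va$. With $e=(M_T-V)a$ we have $a-Ld=Le$ and
$\la a,Va\ra-\la d,Ld\ra=\la a,e\ra-\la e,Le\ra$. Hence
\begin{gather}
\eta:=a-\alpha_d=Le+O(\|\Psi\|_6^3)=O(N(\Psi)),\label{eta}\\
2\re\la d,\alpha\ra-\Omega(d)-\la\alpha,V\alpha\ra
=h^4\E(\Psi)-\la\alpha-a,V(\alpha-a)\ra+O(N(\Psi)^2)\label{key}
\end{gather}
for every $\alpha\in\mathcal H$.

\subsection{The upper bound in \eqref{energy} and proof of Theorem \ref{T2} (a)}

\begin{proof}[Proof of the upper bound]
Let $\Psi(X)=h\psi(hX)$ minimize $\E$. By the Euler--Lagrange equation and
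$H^1\subset L^6$, the function $\psi$ is bounded in $H^2$, uniformly for $|D|\le D_0$.
So $N(\Psi)\le Ch^3$. Now \eqref{vc}, \eqref{eta} and \eqref{key} with
$\alpha=\alpha_d$ give $\FB(h,T)\le h^4\EG(D)+Ch^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (a)]
By \eqref{vc} and Lemma \ref{exp},
\begin{equation}\label{lin}
\FB(h,T)\le s^2\la d,(L-LVL)d\ra+Cs^4\qquad(0<s\le1),
\end{equation}
where $C$ depends on $T$ and on a bound for $\|d\|_2+\|d\|_\infty$. Gap functions are
dense among the symmetric kernels. It therefore suffices to find a symmetric $a$ in the
domain of $M_T$ with $\la a,(M_T-V)a\ra<0$, and to take $d$ close to $M_Ta$.

Let $\Psi$ be a ground state of $\Lambda_0\Pi^2+\Lambda_1W_h$ with $\|\Psi\|_2=1$, and
let $a=\alpha_*\Psi$. Then $\|\Psi\|_{(k)}\le Ch^k$ for $k=1,2$. For
$T=\Tc(1-Dh^2)$ with $|D|\le D_0$, Proposition \ref{quad}~(b) gives
\[
\la a,(M_T-V)a\ra=\Lambda_2h^2(\Dc-D)+O(h^4).
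\]
This proves the claim for $T\ge T_1:=\Tc(1-D_0h^2)$.

For $\Tc/2\le T\le T_1$, \eqref{M} and \eqref{m} give
$M_T\le K_{T_1}(\hh_+)+C\hh_-^2\le M_{T_1}+C\hh_-^2$. Hence
$\la a,(M_T-V)a\ra\le h^2(\Lambda_2(\Dc-D_0)+C)+O(h^4)$, with $C$ independent of $D_0$.
This is negative if we fix $D_0$ large and then take $h$ small.

For $0<T\le\Tc/2$ we use $\tilde a=1(|\hh_-|\le|\hh_+|)a$. If $|E'|\le|E|$, convexity
gives $\cosh\beta E'-1\le|E'/E|\sinh\beta|E|$. So \eqref{M} and
Proposition \ref{quad}~(a) imply
\[
\la\tilde a,M_T\tilde a\ra\le\la a,(K_{\Tc/2}(\hh_+)+|\hh_-|)a\ra
=\la K_{\Tc/2}(\hh_0)\ra_*+O(h).
\]
Choose $\chi\in C_c^\infty(\R)$ with $\chi\ge1_{[-1,1]}$. For every $\delta>0$,
\[
\|a-\tilde a\|_2\le\|\chi(\hh_+/\delta)a\|_2+\delta^{-1}\|\hh_-a\|_2
\le\|\chi(\hh_0/\delta)\alpha_*\|_2+C_\delta h .
\]
Since $\hh_0$ has no eigenvalues, $\|a-\tilde a\|_2\to0$ as $h\to0$. Thus
$\la\tilde a,(M_T-V)\tilde a\ra\le\la K_{\Tc/2}(\hh_0)-V\ra_*+o(1)<0$, uniformly in $T$.
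\end{proof}

\section{Proofs of the Results in Section \ref{S3}}\label{S4}

\subsection{Proof of Lemma \ref{exp}}

Let $\delta=H_d-H_0$, $G_n^d=(i\omega_n-H_d)^{-1}$ and $G_n=G_n^0$. Then
$\|G_n^d\|_\infty\le|\omega_n|^{-1}$ and $\Gamma_d=\frac12+T\sum_nG_n^d$. The resolvent
identity gives the Lipschitz bound. Iterating it, we get
\[
G_n^d=\sum_{j<k}(G_n\delta)^jG_n+(G_n\delta)^kG_n^d,\qquad
\|(G_n\delta)^kG_n^d\|_{6/k}\le C|\omega_n|^{-k-1}\|d\|_6^k\qquad(k=3,5).
\]
The terms with even $j$ are diagonal. The upper right entries for $j=1$ and $j=3$ are
$2B_n$ and $-8B_n\bar dB_n$. By partial fractions, $2T\sum_nB_n=Ld$. The case $k=3$
gives the bound on $\alpha_d-Ld$. The case $k=5$, applied to $sd$, paired with $d$ and
integrated over $s$, gives the expansion of $\Omega$. The bound on $\mathcal Q$ is
H\"older's inequality. \qed

\subsection{Proof of Proposition \ref{var}}

\emph{Step 1: a cutoff.} Let $P_\nu=1(\hh\le\nu)$ and $\Pb=P_\nu\oplus\bar P_\nu$. By
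\eqref{dia}, $\Tr\Pb<\infty$ and $\Gamma_0$ is admissible. Replace $d$ by
$P_\nu d\bar P_\nu$ and $\Gamma$ by $\Pb\Gamma\Pb+(1-\Pb)\Gamma_0$. This does not
increase $\|d\|_\infty$. As $\nu\to\infty$, the truncated $d$, $\alpha$ and
$\gamma-\gamma_0$ converge in $\|\cdot\|_2$ and $\|\cdot\|_4$, and $\Tr[\hh\gamma]$
converges. By the Lipschitz bound, $\alpha_d$ and $\Omega(d)$ converge too. The truncated
states converge strongly. By Fatou's lemma, the entropy $-\Tr[\Gamma\ln\Gamma]$ and the
form of $K_T(\hh_1)$ are lower semicontinuous along this sequence. So
\eqref{va}--\eqref{vc} pass to the limit, and we may assume that $d$ and $\Gamma$ are
truncated.

Then $\Gamma$ and $\Gamma_d$ agree with $\Gamma_0$ on the range of $1-\Pb$. In
particular, $\Gamma_d$ is admissible. From now on we work on the range of $\Pb$, where
all operators are bounded and trace class.

\emph{Step 2: an identity.} Let $\varphi(x)=x\ln x+(1-x)\ln(1-x)$ and
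$\mathcal G_d(\Gamma)=\frac12\Tr[H_d\Gamma+T\varphi(\Gamma)]$. Since $\Gamma$ and
$1-\Gamma$ are antiunitarily equivalent,
\[
\F(\Gamma)-\F(\Gamma_0)
=\mathcal G_d(\Gamma)-\mathcal G_0(\Gamma_0)+2\re\la d,\alpha\ra-\la\alpha,V\alpha\ra .
\]
The function $\mathcal G_{sd}(\Gamma_{sd})=-\frac T2\Tr\ln(1+e^{-\beta H_{sd}})$ has
$s$-derivative $-2\re\la d,\alpha_{sd}\ra$. Hence
\begin{equation}\label{id}
\F(\Gamma)-\F(\Gamma_0)=2\re\la d,\alpha\ra-\Omega(d)-\la\alpha,V\alpha\ra
+\mathcal G_d(\Gamma)-\mathcal G_d(\Gamma_d).
\end{equation}
Taking $\Gamma=\Gamma_d$ proves \eqref{vc}.

\emph{Step 3: the entropy inequality.} We have $\varphi(x)=f((1-2x)^2)$, where
$f(u)=-\ln2+\sum_{k\ge1}\frac{u^k}{2k(2k-1)}$ satisfies $f''\ge1/6$ on $[0,1)$. Let
$y=(1+e^{\beta E})^{-1}$. Then $T\varphi'(y)=-E$ and $4Tf'((1-2y)^2)=K_T(E)$. Taylor's
formula for $f$ at $(1-2y)^2$ gives
\[
E(x-y)+T\varphi(x)-T\varphi(y)\ge K_T(E)(x-y)^2+\tfrac{4T}3\bigl(x(1-x)-y(1-y)\bigr)^2 .
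\]
By Klein's inequality,
\[
\mathcal G_d(\Gamma)-\mathcal G_d(\Gamma_d)\ge\tfrac12\Tr[K_T(H_d)(\Gamma-\Gamma_d)^2]
+\tfrac{2T}3\|\Gamma(1-\Gamma)-\Gamma_d(1-\Gamma_d)\|_2^2 .
\]
Moreover, since $K_T(H_0)=K_T(\hh)\oplus K_T(\bar\hh)$,
\[
\tfrac12\Tr[K_T(H_0)(\Gamma-\Gamma_d)^2]
\ge\la\alpha-\alpha_d,K_T(\hh_1)(\alpha-\alpha_d)\ra+2T\|\gamma-\gamma_d\|_2^2 .
\]
The upper left entry of $\Gamma(1-\Gamma)$ is $\gamma(1-\gamma)-\alpha\alpha^*$. Hence
$\|\alpha\|_4^2\le\|\Gamma(1-\Gamma)-\Gamma_0(1-\Gamma_0)\|_2+3\|\gamma-\gamma_0\|_2$,
and \eqref{id} with $d=0$ proves \eqref{va}.

For \eqref{vb}, put $\epsilon=2\|d\|_\infty$. Then
$H_0^2\le(1+\epsilon)(H_d^2+\epsilon)$. The function
\[
K_T(\sqrt u)=2T+4T\sum_{k\ge1}\frac u{u+(2\pi kT)^2}
\]
is operator monotone, concave, Lipschitz and at least $2T$. Therefore
$K_T(H_0)\le(1+C\epsilon)^2K_T(H_d)$, and \eqref{vb} follows. \qed

\subsection{Proof of Proposition \ref{quad}}

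\emph{Step 1: the operators $\hh_\pm$.} Put $u=\frac12(\Ab_h(x)-\Ab_h(y))$ and
$v=\Ab_h(x)+\Ab_h(y)-2\Ab_h(X)$. The magnetic momenta in $x$ and $y$ commute and equal
$\frac12(\Pi+v)\pm(p+u)$. Hence
\begin{equation}\label{hpm}
\begin{aligned}
\hh_+&=(p+u)^2-\mu+\tfrac14(\Pi+v)^2+\tfrac12(W_h(x)+W_h(y)),\\
\hh_-&=(p+u)\cdot(\Pi+v)+\tfrac12(W_h(x)-W_h(y)).
\end{aligned}
\end{equation}
Although $\Ab_h$ is unbounded, we have
\[
|u|+|v|\le Ch^2|r|,\qquad|\nabla u|+|\nabla v|\le Ch^2,\qquad
|v|+|\nabla_rv|\le Ch^3\la r\ra^2 .
\]
Let $\|g\|_\Sigma=\sum_{|j|+|k|\le2}\|r^jp^kg\|_2$, where $j,k$ are multi-indices, and
let $Y=p\cdot u+u\cdot p+\frac14\Pi^2+W_h(X)$. Multiplying out \eqref{hpm} gives
\begin{align}
\|(\hh_+-\hh_0)(g\Psi)\|_2&\le C\|g\|_\Sigma\|\Psi\|_{(2)},\label{E1}\\
|\la g'\Psi',(\hh_+-\hh_0-Y)(g\Psi)\ra|
 &\le C\|g'\|_\Sigma\|g\|_\Sigma\|\Psi'\|_{(2)}\|\Psi\|_{(2)},\label{E2}\\
\|(\hh_--p\cdot\Pi)(g\Psi)\|_2&\le Ch^2\|\la r\ra^2g\|_{H^1}\|\Psi\|_{(1)}.\label{E3}
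\end{align}
Two terms in \eqref{E2} need a comment. In $\Pi\cdot v$ we let $\Pi$ act on $\Psi'$. In
$\frac12(W_h(x)+W_h(y))-W_h(X)$ we move the second difference onto the periodic function
$\overline{\Psi'}\Psi$, and we use
$h^2\|\nabla^2(\overline{\Psi'}\Psi)\|_1\le C\|\Psi'\|_{(2)}\|\Psi\|_{(2)}$. The bounds
are first obtained for smooth functions. They extend, together with the implied
statements on domains, because $\hh_\pm$ are closed.

\emph{Step 2: functions of $\hh_+$.} Let $g_s=e^{is\hh_0}\alpha_*$. Since
$e^{-is\hh_0}re^{is\hh_0}=r-2sp$, we have $\|g_s\|_\Sigma\le C\la s\ra^2$. Duhamel's
formula and \eqref{E1} give
\begin{equation}\label{duh}
(e^{is\hh_+}-e^{is\hh_0})a=i\int_0^se^{i(s-s')\hh_+}(\hh_+-\hh_0)(g_{s'}\Psi)\dd s'
=O\bigl(\la s\ra^3\|\Psi\|_{(2)}\bigr).
\end{equation}
Take the inner product with $a'$. Use \eqref{duh} to replace $e^{i(s'-s)\hh_+}a'$ by
$g_{s'-s}\Psi'$, and then \eqref{E2} to replace $\hh_+-\hh_0$ by $Y$. Since
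$\overline{g_{s'-s}}=g_{s-s'}$, the term $p\cdot u+u\cdot p$ contributes, for fixed $X$,
\[
\int_0^s\int_{\R^3}u\cdot\bigl(g_{s-s'}\nabla g_{s'}-g_{s'}\nabla g_{s-s'}\bigr)\dd r\dd s'=0 ,
\]
as the substitution $s'\mapsto s-s'$ shows. So for $f(E)=e^{isE}$,
\begin{equation}\label{first}
\la a',(f(\hh_+)-f(\hh_0))a\ra
=\la f'(\hh_0)\ra_*\,\la\Psi',(\tfrac14\Pi^2+W_h)\Psi\ra
+O\bigl(\|\Psi'\|_{(2)}\|\Psi\|_{(2)}\bigr),
\end{equation}
with a constant $C\la s\ra^6$. By Fourier inversion, \eqref{first} and the first bound in
(a) hold for Schwartz functions. For $f(E)=E$ they follow directly from \eqref{E1} and
\eqref{E2}, because $\alpha_*$ is real. On a half-line containing the spectra of $\hh_+$
and $\hh_0$, the function $K_T(E)-E=2E/(e^{\beta E}-1)$ agrees with a Schwartz function.
So both statements hold for $f=K_T$.

\emph{Step 3: functions of $\hh_-$.} Let $b=(p\cdot\Pi)a$ and $b'=(p\cdot\Pi)a'$. Apply
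\eqref{E3} to $\alpha_*\Psi$ and to $(p_j\alpha_*)(\Pi_j\Psi)$. This gives
\begin{equation}\label{b}
\hh_-a=b+O(h^2\|\Psi\|_{(1)}),\qquad
\hh_-b=(p\cdot\Pi)^2a+O(h^2\|\Psi\|_{(2)})=O(\|\Psi\|_{(2)}).
\end{equation}
Since $\|\min\{|\hh_-|,\hh_-^2\}a\|_2\le\|\hh_-b\|_2+\|\hh_-a-b\|_2$, part (a) follows.

Write $\approx$ for equality up to $O(\|\Psi'\|_{(2)}\|\Psi\|_{(2)})$. By \eqref{m},
\eqref{b} and part (a) for the Schwartz function $m(\cdot,0)$,
\begin{align*}
\la a',m(\hh_+,\hh_-)\hh_-^2a\ra
&\approx\la b',m(\hh_+,\hh_-)b\ra\approx\la b',m(\hh_+,0)b\ra
 \approx\la m(\hh_+,0)a',\hh_-b\ra\\
&\approx\la m(\hh_0,0)a',(p\cdot\Pi)^2a\ra
 =\tfrac13\la p^2m(\hh_0,0)\ra_*\la\Psi',\Pi^2\Psi\ra .
\end{align*}
The last equality holds because $\alpha_*$ is radial.

\emph{Step 4: conclusion.} By \eqref{M} and the equation for $\alpha_*$,
\[
(M_T-V)a=m(\hh_+,\hh_-)\hh_-^2a+\bigl(K_T(\hh_+)-K_T(\hh_0)\bigr)a+(K_T-K_\Tc)(\hh_0)a .
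\]
The functions $\partial_TK_T$ and $\partial_T^2K_T$ are bounded. So each term is
$O(\|\Psi\|_{(2)})$, by \eqref{m} and part (a), and the last one contributes
$(-\Lambda_2Dh^2+O(h^4))\la\Psi',\Psi\ra$ to the form. In \eqref{first} and Step 3 we may
replace $T$ by $\Tc$, which changes the coefficients by $O(h^2)$. Comparison with
\eqref{coef} proves (b). \qed

\subsection{Proof of Proposition \ref{quart}}

\emph{Step 1: traces of products.} Schur's test gives
$\|g\Psi\|_\infty\le\|g\|_1\|\Psi\|_\infty$. Let $a_j=f_j\Psi$, $j=1,\dots,2k$, with real,
even $f_j\in L^1\cap L^2$. The trace of $a_1\bar a_2\cdots a_{2k-1}\bar a_{2k}$ is an
integral over closed polygons with a vertex $y$ and sides $r_1,\dots,r_{2k}$. Let $y+z_j$
be the midpoints of the sides. Then $\sum_j(-1)^jz_j=0$, so the phases in the definition
of $\tau_{z_j}$ cancel exactly, and
\[
\Tr[a_1\bar a_2\cdots\bar a_{2k}]=\int_{\sum r_j=0}\prod_jf_j(r_j)
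\fint_{Q_h}\tau_{z_1}\Psi\;\overline{\tau_{z_2}\Psi}\cdots\overline{\tau_{z_{2k}}\Psi}\dd y .
\]
For $k=3$, the inequalities of H\"older and Young give
$\|f\Psi\|_6\le C\|\la r\ra^2f\|_2\|\Psi\|_6$.

For $k=2$, expand the inner integrand in the differences $\tau_{z_j}\Psi-\Psi$ and use
\eqref{tau2}. Terms with at least two differences are bounded by
$C\|\Psi\|_\infty^2\|\Psi\|_{(1)}^2\prod_j\la r_j\ra^4$. In a term with one difference,
the part $iz_j\cdot\Pi\Psi$ is odd under reflection of all the sides and integrates to
zero. The rest is bounded by $C\|\Psi\|_6^3\|\Psi\|_{(2)}\prod_j\la r_j\ra^3$. Hence
\begin{equation}\label{four}
\Tr[a_1\bar a_2a_3\bar a_4]
=\|\Psi\|_4^4\int\hat f_1\hat f_2\hat f_3\hat f_4\frac{\dd p}{(2\pi)^3}
+O\Bigl(N(\Psi)^2\prod_j\|\la r\ra^6f_j\|_2\Bigr).
\end{equation}

\emph{Step 2: $B_n$ is almost a product.} Write $\omega=\omega_n$ and
$B_n=F(\hh_+,\hh_-)d$, where
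\[
F(E,E')=(E+E'-i\omega)^{-1}(E-E'+i\omega)^{-1}.
\]
We have $F(E,-E')=\overline{F(E,E')}$. So the symmetric and antisymmetric parts of the
kernel $B_n$ are $B^{\rm s}=(\re F)d$ and $B^{\rm a}=i(\im F)d$. The cross term
$\Tr[\bar dB^{\rm s}\bar dB^{\rm a}]$ changes sign under transposition. Therefore
\[
\Tr[(\bar dB_n)^2]=\Tr[(\bar dB^{\rm s})^2]+\Tr[(\bar dB^{\rm a})^2].
\]
Next, $|F|\le\omega^{-2}$ and $K_\Tc(E)|\partial_{E'}^jF|\le C|\omega|^{-1-j}$ for
$j\le2$. Proposition \ref{quad}~(a) gives $d=K_\Tc(\hh_+)a+O(\|\Psi\|_{(2)})$. The same
proposition and Taylor's formula in $E'$ then give
\[
\|B^{\rm a}\|_2\le C\omega^{-2}[\Psi],\qquad
B^{\rm s}=(\hh_+^2+\omega^2)^{-1}d+O(\|\Psi\|_{(2)}).
\]
The symbols $(p^2-\mu\pm i\omega)^{-1}$ and all their derivatives are bounded by constants
times $(p^2+|\omega|)^{-1}$. So $t_n=(\hh_0^2+\omega^2)^{-1}t$ satisfies
$\|\la r\ra^6t_n\|_2\le C\omega^{-2}$. Moreover $t_n$ and $(\hh_0+i\omega)^{-1}t$ are
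bounded in $\|\cdot\|_\Sigma$, uniformly in $n$. Two applications of the resolvent identity
and \eqref{E1} now give $B^{\rm s}=t_n\Psi+O(\|\Psi\|_{(2)})$. Since
$\|B^{\rm s}\|_6+\|t_n\Psi\|_6\le C\omega^{-2}\|\Psi\|_6$, H\"older's inequality yields
\[
\bigl|\Tr[(\bar dB_n)^2]-\Tr[(\bar d\,(t_n\Psi))^2]\bigr|
\le C\omega^{-2}\bigl(\|\Psi\|_6^3\|\Psi\|_{(2)}+\|\Psi\|_\infty^2[\Psi]^2\bigr).
\]
Apply \eqref{four}, sum over $n$ and compare with \eqref{coef}. Replacing $T$ by $\Tc$
costs $Ch^2\|\Psi\|_4^4\le C\|\Psi\|_6^3\|\Psi\|_{(2)}$. \qed

\section{The Structure of Low-Energy States}\label{S5}

\begin{thm}[Structure of low-energy states]\label{struct}
Let $T=\Tc(1-Dh^2)$ with $|D|\le D_0$, and let $\F(\Gamma)-\F(\Gamma_0)\le\rho_0h^4$.
Define $\eps\ge0$ by
\[
\eps^2=h^2\|\alpha\|_2^2+\bigl(\F(\Gamma)-\F(\Gamma_0)\bigr)_+ .
\]
Then $\eps\le Ch^2$, and $\alpha=\alpha_*\Psi_1+\xi$ with $[\Psi_1]+\|\xi\|_2\le C\eps$.
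\end{thm}

\subsection{A lower bound for the BCS functional}

For $\alpha\in\mathcal H$ and $y\in\R^3$ put
\[
f_y(r)=e^{i\Ab_h(y)\cdot r}\alpha(y+r,y),\qquad
\hh(y)=\bigl(p+\Ab_h(y+r)-\Ab_h(y)\bigr)^2+W_h(y+r)-\mu .
\]
Here $\alpha$ is written in the variables $x,y$. Then
\begin{equation}\label{fiber}
\la\alpha,(K_T(\hh_1)-V)\alpha\ra=\fint_{Q_h}\la f_y,(K_T(\hh(y))-V)f_y\ra\dd y .
\end{equation}

\begin{lem}\label{gap}
Let $P=|\alpha_*\ra\la\alpha_*|$ and $\theta=T/\Tc-1$. If $h$ and $|\theta|$ are small,
then for all $y$
\[
K_T(\hh(y))-V\ge c\,(1-P)+(\Lambda_2\theta-Ch^2-C\theta^2)P .
\]
\end{lem}

\begin{proof}
We have $\|(\hh(y)-\hh_0)g\|_2\le Ch^2\|g\|_\Sigma$. As in \eqref{duh}, this implies
\begin{equation}\label{one}
\|(K_T(\hh(y))-K_T(\hh_0))g\|_2\le Ch^2\|g\|_\Sigma .
\end{equation}
Thus $J=K_T(\hh(y))-V$ satisfies $\|J\alpha_*\|_2\le C(h^2+|\theta|)$ and
$\la J\ra_*=\Lambda_2\theta+O(h^2+\theta^2)$. By the Cauchy--Schwarz inequality, it
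remains to show that $J\ge c$ on $\alpha_*^\perp$.

Let $\mathcal K=K_\Tc(\hh_0)$. Since $\mathcal K-V\ge c$ on $\alpha_*^\perp$ and $V$ is
bounded, there is $\vartheta\in(0,1)$ with $V\le\vartheta\mathcal K$ on $\alpha_*^\perp$.
Fix $\vartheta'\in(\vartheta,1)$. We claim that $V\le\vartheta'K_T(\hh(y))$ on
$\alpha_*^\perp$ for small $h$ and $|\theta|$. This gives $J\ge2T(1-\vartheta')$ there.

If the claim fails, there are operators $\mathcal K_n=K_{T_n}(\hh(y_n))$ with $h_n\to0$
and $T_n\to\Tc$, and functions $f_n\perp\alpha_*$, such that
$\la f_n,\mathcal K_nf_n\ra=1$ and $\la f_n,Vf_n\ra>\vartheta'$. The $f_n$ are bounded in
$L^2$ and in $H^1_{\rm loc}$. A subsequence converges to some $f\perp\alpha_*$, weakly in
$L^2$ and strongly in $L^2_{\rm loc}$. Since $V$ vanishes at infinity,
$\la f,Vf\ra\ge\vartheta'$. For every Schwartz function $g$, \eqref{one} gives
\[
|\la f,\mathcal Kg\ra|^2=\lim|\la f_n,\mathcal K_ng\ra|^2
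\le\lim\la g,\mathcal K_ng\ra=\la g,\mathcal Kg\ra .
\]
So $\la f,\mathcal Kf\ra\le1$ and hence $\la f,Vf\ra\le\vartheta$, a contradiction.
\end{proof}

In particular, for $T=\Tc(1-Dh^2)$ with $|D|\le D_0$,
\begin{equation}\label{semi}
K_T(\hh_1)-V\ge-Ch^2 .
\end{equation}

\subsection{Proof of Theorem \ref{struct}}

\emph{Step 1: the size of $\alpha$.} Let $I=\la\alpha,(K_T(\hh_1)-V)\alpha\ra$. By
\eqref{va} and \eqref{semi}, $I\le\min\{\rho_0h^4,\eps^2\}$ and
$\|\alpha\|_4^2\le C\eps$. Let $2\nu=1+\|V\|_\infty$. The inequality
$2\nu\le K_T+\nu^2K_T^{-1}$, H\"older's inequality and \eqref{dia} give
\[
\|\alpha\|_2^2\le I+\nu^2\|K_T(\hh)^{-1}\|_2\|\alpha\|_4^2\le C(h^2+h\|\alpha\|_2).
\]
Hence $\|\alpha\|_2\le Ch$ and $\eps\le Ch^2$.

\emph{Step 2: symmetry.} Write $f_y(r)=\alpha_*(r)\phi(y)+\zeta(y,r)$ with
$\phi(y)=\la\alpha_*,f_y\ra$. The function $\phi$ is gauge-periodic and
$h\|\phi\|_2\le\eps$. By \eqref{fiber} and Lemma \ref{gap}, $\|\zeta\|_2\le C\eps$. The
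symmetry of $\alpha$ reads
\[
f_y(r)=e^{i(\Ab_h(y)+\Ab_h(y+r))\cdot r}f_{y+r}(-r).
\]
This phase factor differs from $e^{2i\Ab_h(y)\cdot r}$ by at most $Ch^2|r|^2$. Therefore
\begin{equation}\label{nonloc}
\int\alpha_*(r)^2\|\tau_r\phi-\phi\|_2^2\dd r
\le C\bigl(\|\zeta\|_2^2+h^4\|\phi\|_2^2\bigr)\le C\eps^2 .
\end{equation}

\emph{Step 3: averaging.} Put $\Psi_0=\int\alpha_*(r)^2\,\tau_r\phi\dd r$. By
\eqref{nonloc}, $\|\Psi_0-\phi\|_2\le C\eps$. By \eqref{tau1} and an integration by parts,
\[
\Pi\Psi_0=2i\int\alpha_*\nabla\alpha_*\,(\tau_r\phi-\phi)\dd r+O(h^2\|\phi\|_2).
\]
This holds for smooth $\phi$, and then for all $\phi$ by density. The Cauchy--Schwarz
inequality and \eqref{nonloc} give $\|\Psi_0\|_{(1)}\le C\eps$. So
$\Psi_1=(1+\Pi^2)^{-1}\Psi_0$ satisfies $[\Psi_1]+\|\Psi_1-\phi\|_2\le C\eps$.

The isometry $\alpha\mapsto f$ sends $\alpha_*\Psi_1$ to $\alpha_*(r)\tau_{r/2}\Psi_1(y)$.
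By \eqref{tau2},
\[
\|\alpha-\alpha_*\Psi_1\|_2\le\|\zeta\|_2+\|\phi-\Psi_1\|_2+C\|\Psi_1\|_{(1)}\le C\eps .
\]
This proves the theorem. \qed

\section{The Lower Bound in \eqref{energy} and Proof of Theorem \ref{T2} (b)}\label{S6}

\subsection{The BCS energy of low-energy states}

\begin{prop}\label{low}
Let $\Gamma$ and $\eps$ be as in Theorem \ref{struct}, and let $1\le\lambda\le ch^{-1/2}$
with $c$ small enough. Then $\alpha=\alpha_*\Psi+\sigma$, where
\[
\|\sigma\|_2^2\le C\lambda\eps^2,\qquad
\F(\Gamma)-\F(\Gamma_0)\ge h^4\E(\Psi)-C\eps^2/\lambda .
\]
\end{prop}

\begin{proof}
Put $\Psi=(1+\lambda\Pi^2)^{-1}\Psi_1$, $\Psi'=\Psi_1-\Psi=\lambda\Pi^2\Psi$ and
$w=\|\Pi^2\Psi\|_2$. Define $a$, $a'$, $d=Va$, $e$ and $\eta$ as in Section \ref{S3}.
Then $\sigma=a'+\xi$. The spectral theorem gives $[\Psi]+[\Psi']\le C\eps$ and
$\|\Psi'\|_2=\lambda w\le C\sqrt\lambda\,\eps$, which proves the bound on $\sigma$. By
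\eqref{sob} and $\eps\le Ch^2$,
\[
\|\Psi\|_\infty\le Ch^{1/2},\qquad\|\Psi\|_6^3\le Ch\eps,\qquad
N(\Psi)\le C(w+h^{1/2}\eps)\le C\eps .
\]

By \eqref{semi} we have $(1+C\|d\|_\infty)^{-2}K_T(\hh_1)\ge V-Ch^{1/2}$. Insert this
into \eqref{vb} and use $\alpha-\alpha_d=\sigma+\eta$. With \eqref{eta} and \eqref{key}
we obtain
\begin{equation}\label{almost}
\F(\Gamma)-\F(\Gamma_0)\ge h^4\E(\Psi)+2\re\la V\sigma,\eta\ra
-Ch^{1/2}\|\sigma\|_2^2-C\eps N(\Psi).
\end{equation}
It remains to compute the cross term. By Proposition \ref{quad}~(b),
\[
LV\sigma=a'-L(M_T-V)a'+LV\xi=a'+O(\eps).
\]
Using \eqref{eta} and Proposition \ref{quad}~(b) again, we find
\begin{align*}
\la V\sigma,\eta\ra&=\la LV\sigma,e\ra+O(h\sqrt\lambda\,\eps^2)
 =\la\Psi',\LL\Psi\ra+O\bigl(\eps N(\Psi)+h\sqrt\lambda\,\eps^2\bigr)\\
&=\Lambda_0\lambda w^2+O(\eps w+h^{1/2}\eps^2).
\end{align*}
Since $\|\sigma\|_2\le\lambda w+C\eps$, \eqref{almost} becomes
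\[
\F(\Gamma)-\F(\Gamma_0)\ge h^4\E(\Psi)+(2\Lambda_0-Ch^{1/2}\lambda)\lambda w^2
-C\eps w-Ch^{1/2}\eps^2 .
\]
For small $c$ the bracket is at least $\Lambda_0$. Minimizing over $w$ completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\EG(D)\le0$, Proposition \ref{low} applies to approximate minimizers. With
$\eps\le Ch^2$ it gives the second assertion. Applied with $\lambda=ch^{-1/2}$ to all
states with $\F(\Gamma)\le\F(\Gamma_0)$, it gives the lower bound in \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (b)]
By Lemma \ref{gap} and \eqref{fiber}, $K_T(\hh_1)-V\ge0$ at $T=\Tc(1+C_0h^2)$ if $C_0$ is
large enough. By monotonicity the same holds for all larger $T$, and for these
temperatures \eqref{va} proves the claim.

Now let $T=\Tc(1-Dh^2)$ with $-C_0\le D\le\Dc$, and suppose that
$\F(\Gamma)\le\F(\Gamma_0)$. Then $\eps=h\|\alpha\|_2$. Proposition \ref{low} with
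$\lambda=ch^{-1/2}$ gives $\|\sigma\|_2\le Ch^{3/4}\|\alpha\|_2$, so
$\|\Psi\|_2\ge\|\alpha\|_2/2$. It also gives
\[
0\ge\la\Psi,\LL\Psi\ra-Ch^{1/2}\eps^2
\ge h^2\|\alpha\|_2^2\bigl(\tfrac14\Lambda_2(\Dc-D)-Ch^{1/2}\bigr).
\]
If $\Dc-D$ exceeds a large multiple of $h^{1/2}$, then $\alpha=0$. Now \eqref{va} gives
$\gamma=\gamma_0$.
\end{proof}

\appendix
\section{The Role of Odd Functions in Assumption \ref{A2}}\label{app}

The following example satisfies Assumption \ref{A1}, and it satisfies Assumption \ref{A2}
on even functions with $\Tc=T$. Its free energy is nevertheless of order $1$ instead of
$h^4$. The reason is an instability of pairs with nonzero total momentum.

\begin{prop}
Let $\mu=1$ and $T>0$. There is a bounded, compactly supported, radial $V\ge0$ with the
following properties. On even functions, $K_T(\hh_0)-V$ is nonnegative and has a
one-dimensional kernel. Moreover, $\limsup_{h\to0}\FB(h,T_h)<0$ whenever $T_h\to T$.
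\end{prop}

\begin{proof}
\emph{Step 1: a radial $U$ with $\int U>0$ and $U\le K_T(\hh_0)-2T$ on even functions.}
The spherical Bessel functions satisfy $j_0(\pi)=0$, $j_2>0$ on $(0,5)$ and
$j_2'(\pi)=(\pi^2-9)/\pi^3>0$. Sturm comparison gives $j_\ell'/j_\ell\ge j_2'/j_2$ on
$(0,5)$ for $\ell\ge2$. Hence there are $\delta>0$ and $\vartheta>1$ such that
\[
j_\ell(s+\delta)^2\ge\vartheta^2j_\ell(s)^2\qquad
\text{for all even $\ell$ and $\pi\le s\le\pi+\delta$.}
\]
Put $U_0(r)=|r|^{-2}\bigl(1_{[\pi,\pi+\delta]}-\vartheta^{-1}1_{(\pi+\delta,\pi+2\delta]}\bigr)(|r|)$.
Then $\int U_0>0$. Let $B$ be a ball about $0$ that contains the support of $U_0$ and for
which $1$ is not a Dirichlet eigenvalue of $-\Delta$.

Given an even $f\in H^1(\R^3)$, write $f=f_0+f_1$ in $B$, where $f_1\in H^1_0(B)$ and
$(\Delta+1)f_0=0$. Since $K_T(p^2-1)-2T\ge c(p^2-1)^2/(1+p^2)$,
\[
\|f_1\|_2^2\le C\|(\Delta+1)f\|_{H^{-1}}^2\le C\la f,(K_T(\hh_0)-2T)f\ra .
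\]
The function $f_0$ is even. So the spherical mean of $|f_0|^2$ is a combination of the
$j_\ell^2$ with even $\ell$ and nonnegative coefficients. This gives
$\int U_0|f_0|^2\le-c\int|U_0||f_0|^2$, and therefore $\int U_0|f|^2\le C\|f_1\|_2^2$. We
take for $U$ a small positive multiple of $U_0$, with $|U|\le T$.

\emph{Step 2: an instability at total momentum $2e_3$.} Let
$\tilde M(p)=K_T(p^2)+4p_3^2\,m(p^2,2p_3)$. For $|p|\le1$ we have
$\tilde M(p)-2T\le C(|p|^4+p_3^2)$, and $(|p|^4+p_3^2)^{-1}$ is not integrable at $0$. Let
$\hat f$ be the multiple of $(|p|^4+p_3^2)^{-1}1(\delta_1<|p|<\delta_2)$ for which
$f(0)=1$. Then $|f(r)-1|\le\delta_2|r|$, and $\la f,(\tilde M-2T)f\ra\to0$ as
$\delta_1\to0$. So $\la f,(\tilde M-2T-U)f\ra<0$ for suitable $\delta_1,\delta_2$. For
small $\kappa>0$ and large $R$, the potential $V_1=U+(2T-\kappa)1(|r|<R)$ is nonnegative
and satisfies
\[
\la f,(\tilde M-V_1)f\ra<0,\qquad J:=K_T(\hh_0)-V_1\ge\kappa\quad\text{on even functions.}
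\]

\emph{Step 3: a simple zero eigenvalue.} We work on even functions. Let
$w=\epsilon^{-2}1(|r|<\epsilon)$ and $G=(p^2+1)^{-1}$. Since $J-p^2$ is bounded,
$J^{-1}-G=GJ'G$ with $J'$ bounded. Also $\|w^{1/2}G\|^2\le C\int w\le C\epsilon$. After
rescaling, $w^{1/2}J^{-1}w^{1/2}$ therefore converges in norm, as $\epsilon\to0$, to the
operator with kernel $(4\pi|r-r'|)^{-1}$ on the unit ball. By the Perron--Frobenius
theorem the largest eigenvalue of the limit is simple. So for small $\epsilon$ the largest
eigenvalue $1/\nu$ of $w^{1/2}J^{-1}w^{1/2}$ is simple. By the Birman--Schwinger
principle, $V=V_1+\nu w$ has the first property claimed. We still have
$\la f,(\tilde M-V)f\ra<0$.

\emph{Step 4: the free energy.} Approximating $\tilde Mf$, choose an even Schwartz function
$g$ with $\la g,(\tilde M^{-1}-\tilde M^{-1}V\tilde M^{-1})g\ra<0$. Let $\psi$ be smooth,
normalized and gauge-periodic for $h=1$. Put $\Psi(X)=e^{iq_h\cdot X}\psi(hX)$, where
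$q_h\in\sqrt{2\pi}\,h\Z^3$ and $q_h\to2e_3$. By \eqref{hpm}, for every Schwartz function
$\tilde g$,
\[
\hh_+(\tilde g\Psi)=(p^2\tilde g)\Psi+o(1),\qquad
\hh_-(\tilde g\Psi)=(2p_3\tilde g)\Psi+o(1).
\]
Let $d=g\Psi$. Apply the resolvent identity to each term of $Ld=2T_h\sum_nB_n$. Dominated
convergence gives $Ld=(\tilde M^{-1}g)\Psi+o(1)$. Since $\|d\|_2+\|d\|_\infty\le C$, the
claim follows from \eqref{lin} with a small fixed $s$.
\end{proof}

\end{document}
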